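\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ai}{Ai}

\title{Sharp semiclassical asymptotics of quantum Zeno Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be the spectral projection of a confining Schr\"odinger operator below a fixed energy, and let $A$ be an observable. We show that the $L^2$ distance between the Weyl symbol of $PAP$ and its discontinuous classical limit is $(c+o(1))\hbar^{1/3}$, where $c$ is given by a curvature integral over the energy surface. The difference is an integrated Airy function, up to $o(\hbar^{1/3})$. For smooth potentials this holds in every dimension and at every energy, with no convexity or non-degeneracy assumption. In dimension $d\ge2$ a $C^{1,1}$ potential is enough, the optimal rate for H\"older potentials of order $s\le 2$ is $\hbar^{s/(2s+2)}$, and the pointwise version of the Airy law is false.
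\end{abstract}

\maketitle

\section{Introduction}

A quantum system that is tested very frequently for membership in a subspace cannot leave that subspace~\cite{MS}. It still evolves there, and the generator of this \emph{quantum Zeno dynamics} is the compression $PAP$ of the original Hamiltonian $A$ by the measured projection $P$~\cite{FL}. In the cavity experiment proposed in~\cite{Rai}, $A$ is the momentum $\hat p$ and $P$ projects on the first $N$ states of a harmonic oscillator.

Cunden, Facchi and Ligab\`o~\cite{CFL} studied this model as $\hbar\to0$ with $\hbar N=\mu$. They proved that the Weyl symbols of $P$ and $P\hat pP$ converge weakly to $\chi_D$ and $p\chi_D$, where $D$ is the classically allowed disk. They also proved that, after averaging around $\partial D$, the symbols follow an integrated Airy function on the scale $\hbar^{2/3}$. Their proofs use the asymptotics of Hermite functions. They suggested that the Airy law should persist for other potentials, provided that the gradient does not vanish at the turning points.

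Here we answer the following question for general potentials: \emph{how far is the symbol of a Zeno Hamiltonian from its classical limit, and what is the shape of the difference?}

\subsection{Semiclassical limit of the Zeno Hamiltonian}
Throughout, $d\geq1$, $V\colon\R^d\to\R$ is continuous, and $\mu<\liminf_{|x|\to\infty}V(x)$. We set
\begin{gather*}
H=-\tfrac{\hbar^2}{2}\Delta+V,\qquad P=\one_{(-\infty,\mu)}(H),\\
\hh(x,p)=\tfrac12|p|^2+V(x),\qquad D=\{\hh<\mu\},\qquad\Sigma=\{\hh=\mu\}.
\end{gather*}
The projection $P$ has finite rank. The Weyl symbol of an operator $T$ is denoted by $\sigma_T$, and $\|\cdot\|$ is the norm of $L^2(\R^{2d})$. We write $\CC^s=C^{m,\alpha}_{\rm loc}$ when $s=m+\alpha$ with $m$ an integer and $0<\alpha\le1$. In particular $\CC^2=C^{1,1}_{\rm loc}$.

An observable $A=\Op(a)$ is \emph{admissible} if $a$ is smooth, $|\partial^\alpha a(z)|\le C_\alpha\langle z\rangle^m$ for some $m$ and all $\alpha$, and $PA$ is bounded uniformly for small $\hbar$. Since $\langle\hat p\rangle P$ is uniformly bounded, this holds whenever $|\partial^\alpha a|\le C_\alpha\langle p\rangle$ for all $\alpha$. Thus $a=1$ and $a=p_j$ are always admissible. For the harmonic oscillator so is every polynomial.

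Two classical objects enter the answer. The first is the Liouville measure $\nu_e$ on $\{\hh=e\}$:
\begin{equation}\label{liou}
\int f\,d\nu_e=\int_{\{V<e\}}\int_{S^{d-1}}f(x,\varrho_e\omega)\,\varrho_e^{\,d-2}\,d\omega\,dx,
\qquad \varrho_e=\sqrt{2(e-V(x))_+}.
\end{equation}
The second is the Hessian of $\hh$ evaluated on the Hamiltonian vector field,
\[
\kappa(x,p)=|\nabla V(x)|^2+p\cdot V''(x)p ,
\]
which is defined for almost every $x$ if $V\in C^{1,1}_{\rm loc}$. Our hypothesis is:
\begin{itemize}
\item[(H)] $V\in C^{1,1}_{\rm loc}$. If $d=1$ and $\mu$ is a critical value of $V$, then moreover $V\in\CC^s$ for some $s>4$.
\end{itemize}
Every smooth potential satisfies (H), at every energy.

\begin{thm}[Sharp convergence of the symbols]\label{T1}
Assume \textup{(H)} and let $A=\Op(a)$ be admissible. Then
\[
\lim_{\hbar\to0}\hbar^{-2/3}\,\|\sigma_{PAP}-a\chi_D\|^2=c_*\int_\Sigma|a|^2|\kappa|^{1/3}\,d\nu_\mu<\infty,
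\qquad c_*=\frac{3^{1/6}\,\Gamma(2/3)}{2\pi}.
\]
\end{thm}

\begin{rem}
For $a=1$ the limit is positive whenever $D\neq\emptyset$. Otherwise $\Delta V\le0$ on $\{V<\mu\}$, which contradicts the minimum principle. So $\hbar^{1/3}$ is the exact rate for every such potential. If $d=1$, then $|\kappa|^{1/3}d\nu_\mu=|\varrho_\mu''|^{1/3}dx$ is the affine arclength of $\partial D$. For the model of~\cite{CFL} we obtain
\[
\|\sigma_{P\hat pP}-p\chi_D\|^2\sim 2^{4/3}\pi c_*\,\mu^2N^{-2/3}.
\]
\end{rem}

To describe the difference, let $\Ai_1(\xi)=\int_\xi^\infty\Ai$ and, with real cube roots, put
\[
\WW(k,\lambda)=\begin{cases}\Ai_1(2\lambda/k^{1/3})&k>0,\\ \one_{\lambda<0}&k=0,\\ 1-\Ai_1(2\lambda/k^{1/3})&k<0.\end{cases}
\]
Fix any open ball $B\subset\R^{2d}$ containing $\{\hh\le\mu\}$, and define
\[
\chi_D^\hbar=\one_B\,\WW\Big(\kappa,\frac{\hh-\mu}{\hbar^{2/3}}\Big).
\]

\begin{thm}[Universal asymptotics at the boundary]\label{T2}
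Assume \textup{(H)} and let $A=\Op(a)$ be admissible. Then
\[
\|\sigma_{PAP}-a\chi_D^\hbar\|=o(\hbar^{1/3}).
\]
\end{thm}

\begin{rem}
Suppose that $d\geq2$ or that $\mu$ is a regular value. For $g\in C_c(\R)$ the function $g((\hh-\mu)/\hbar^{2/3})$ then has norm $O(\hbar^{1/3})$. By the Cauchy--Schwarz inequality,
\[
\hbar^{-2/3}\int\big|\sigma_{PAP}-a\chi_D^\hbar\big|\,\Big|g\Big(\frac{\hh-\mu}{\hbar^{2/3}}\Big)\Big|\,dx\,dp\longrightarrow0 .
\]
This is the extension of~\cite[Theorem 2]{CFL} suggested in that paper, now with the absolute value inside the integral. For the oscillator, $\kappa=2\hh$ may be replaced by $2\mu$ by dominated convergence, and $\chi_D^\hbar$ becomes the profile of~\cite{CFL}.
\end{rem}

\subsection{Rough potentials and optimality}
Below $C^{1,1}$ the rate deteriorates, and we determine it on the whole H\"older scale.

\begin{thm}[Optimal rate for H\"older potentials]\label{T3}
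Let $d\ge2$ and $0<s\le2$. If $V\in\CC^s$ and $A=\Op(a)$ is admissible, then
\[
\|\sigma_{PAP}-a\chi_D\|=O\big(\hbar^{\frac{s}{2s+2}}\big).
\]
For every $s\in(0,2)\setminus\{1\}$ there are $V\in\CC^s$ and $\mu$ such that
\[
\limsup_{\hbar\to0}\hbar^{-\frac s{2s+2}}\|\sigma_P-\chi_D\|>0 .
\]
\end{thm}

The exponent is therefore optimal for every $s\in(0,2]$. For $s=1$ use the examples with $s\downarrow1$, and for $s=2$ use Theorem~\ref{T1}. The next statement shows that the number $4$ in (H) cannot be lowered, and that Theorem~\ref{T2} has no pointwise analogue in higher dimension.

\begin{prop}\label{P1}
\textup{(i)} Let $d=1$ and $2\le s<4$. There are $V\in\CC^s$ and $\mu$ such that $\hbar^{-1/3}\|\sigma_P-\chi_D\|\to\infty$.

\textup{(ii)} Let $d\ge2$, $V=2(x_1^2+\dots+x_{d-1}^2)+\frac12x_d^2$ and $\mu=1$. For $\hbar=(2N+d-1)^{-1}$, $N\in\mathbb N$, the symbol $\sigma_P$ vanishes identically on $\{x_d=p_d=0\}$, whereas $\chi_D^\hbar=1/3$ on $\Sigma$.
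\end{prop}

We do not treat the endpoint $s=4$ at critical energies, pointwise asymptotics for $d=1$, or the limit of the Zeno evolution.

\subsection{Proof strategy and relations to other works}
The proofs use neither special eigenfunctions nor a parametrix for the propagator. They have three ingredients.
\begin{enumerate}
\item The map $\JJ\colon T\mapsto\frac12(HT+TH)$ is self-adjoint on Hilbert--Schmidt operators, hence on $L^2(\R^{2d})$. The symbol of $AP$ is close to $\one_{(-\infty,\mu)}(\JJ)a$.
\item Near $\Sigma$, the resolvent equation for $\JJ$ reduces to an ordinary differential equation of Airy type. Self-adjointness turns approximate solutions into norm estimates, and the spectral theorem passes from resolvents to the sharp cut-off.
\item For $d=1$, critical points are handled by rescaling and a stopping-time argument.
\end{enumerate}

Convergence of the symbols in $L^2$, without a rate, is due to Lafleche~\cite{Laf} for projections and to Cunden, Ligab\`o and Susca~\cite{CLS} for truncated observables. The best previous rate that we know is that of C\'ardenas and Lafleche~\cite{CL}. For $d=3$ and $V\in C^{1,1/2}_{\rm loc}$, under growth conditions, they bound $\|\sigma_P-\chi_D\|$ by $\hbar^{1/4}$ times a logarithmic factor, and they remove that factor for more regular $V$. Theorem~\ref{T3} gives $\hbar^{3/10}$ for their class, and $\hbar^{1/4}$ already for Lipschitz potentials.

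The Airy profile originates in the physics literature~\cite{BZ,Ber,BW}. Its form in any dimension, including the scale $(\hbar^2\kappa)^{1/3}$, was derived non-rigorously by Dean, Le Doussal, Majumdar and Schehr~\cite{DLMS}. Hanin and Zelditch proved it pointwise for the isotropic oscillator~\cite{HZ1}. For smooth potentials with strictly convex $D$, they obtained Airy asymptotics of \emph{smoothed} spectral sums~\cite{HZ2}. They noted that the usual Tauberian theorems do not reach sharp cut-offs, because Wigner functions change sign. Working in $L^2$ removes this obstacle. Universality of the kernel of $P$ in position space was proved by Deleporte and Lambert~\cite{DL}.

Several of our tools are borrowed. The action of $\JJ$ on symbols is the classical Moyal anticommutator. Mollifying a potential on an $\hbar$-dependent scale, and rescaling near degenerate points, are standard in spectral asymptotics~\cite{Ivr}. Adding a variable to obtain an elliptic equation, as in Lemma~\ref{Lloc}, is a familiar device for sums of eigenfunctions. Proposition~\ref{P1}(ii) builds on the parity computation of $\sigma_P(0,0)$ in~\cite{CFL}.

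\subsection{Outline of the paper}
Section~\ref{S2} fixes the notation and computes $\JJ$ on symbols. Section~\ref{S3} explains the scaling, and Section~\ref{S4} contains the proofs. Appendix~\ref{AppA} collects formulae for the Airy profile, and Appendix~\ref{AppB} deals with integrals over thin energy shells.

\section{Notation, preliminaries and Weyl symbols}\label{S2}

The Weyl symbol of an operator with kernel $T(u,v)$ is
\[
\sigma_T(x,p)=\int T(x+\tfrac y2,x-\tfrac y2)\,e^{-ip\cdot y/\hbar}\,dy ,
\]
and $\Op$ is the inverse map. We identify Hilbert--Schmidt operators with their symbols and write
$\|T\|=\|\sigma_T\|=(2\pi\hbar)^{d/2}\|T\|_{\rm HS}$. The operator norm is $\|T\|_\op$. We use three standard facts~\cite[Ch.~4, 5]{Zw}. Let $b\in C_c^\infty(\R^{2d})$.
\begin{itemize}
\item[(W1)] If $|\partial^\alpha a|\le C_\alpha\langle z\rangle^m$ for all $\alpha$, then $\Op(a)\Op(b)$ and $\Op(b)\Op(a)$ equal $\Op(ab)+O(\hbar)$ in both norms. The same holds for $a=a(p)$ and $b=b(x)$ in $C_c^\infty(\R^d)$.
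\item[(W2)] $\limsup_{\hbar\to0}\|\Op(b)\|_\op\le C_d\sup|b|$.
\item[(W3)] For $f\in L^2$, the symbol of $\Op(e^{i\xi\cdot z})\Op(f)$ is $e^{i\xi\cdot z}f(z+\frac\hbar2J\xi)$, where $J$ is the symplectic matrix.
\end{itemize}

Left and right multiplication by $H$ are strongly commuting self-adjoint operators on the Hilbert--Schmidt class. Their joint functional calculus defines
\[
\JJ T=\tfrac12(HT+TH),\qquad \LL T=HT-TH,\qquad \RR T=TH=(\JJ-\tfrac12\LL)T .
\]
With $F_0=\one_{(-\infty,0)}$, we have $\sigma_{AP}=F_0(\RR-\mu)a$ for $a\in L^2$.

From now on
\[
K=\Omega\times\{|p|\le R\},
\]
with $\Omega\subset\R^d$ compact, and $\Omega'$ is the closed $\frac12$-neighbourhood of $\Omega$. We call $\Omega$ \emph{regular} if $d\geq2$, or if $d=1$, $V\in C^{1,1}_{\rm loc}$ and $|V-\mu|+|V'|>0$ on $\Omega$.

Multiplying a kernel by $y$ corresponds to applying $Y=i\hbar\nabla_p$ to its symbol. By Plancherel's theorem in $p$, an inequality $|f(x,y)|\le g(x,y)$ implies $\|f(x,Y)q\|\le\|g(x,Y)q\|$. Fix $\theta\in C_c^\infty(\{|y|<\frac12\})$, with $0\le\theta\le1$ and $\theta=1$ near $0$. Put $\Theta=\theta(Y)$ and
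\begin{align*}
w_+(x,y)&=\tfrac12\big[V(x+\tfrac y2)+V(x-\tfrac y2)\big]-V(x),\\
w_-(x,y)&=V(x+\tfrac y2)-V(x-\tfrac y2).
\end{align*}

\begin{lem}\label{Lid}
Let $0<\hbar\le1$ and let $q\in H^2(\R^{2d})$ be supported in $K$. Then $\Theta q$ is in the domains of $\JJ$, $\LL$ and $\RR$, and
\begin{align}
\JJ\Theta q&=\Theta\big(\hh q-\tfrac{\hbar^2}8\Delta_xq\big)+(\theta w_+)(x,Y)q+O(\hbar\|q\|),\label{Jid}\\
\LL\Theta q&=-i\hbar\,p\cdot\nabla_x\Theta q+(\theta w_-)(x,Y)q.\label{Lidq}
\end{align}
Moreover $\|p\cdot\nabla_x\Theta q\|\le C\|\nabla_xq\|$ and $\|(1-\Theta)q\|\le C\hbar\|\nabla_pq\|$. The constants depend only on $R$ and $\theta$.
\end{lem}

\begin{proof}
The kernel of $\Op(\Theta q)$ is a compactly supported $H^2$ function. On such kernels, in the variables $(x,y)$,
\[
\JJ=-\tfrac{\hbar^2}2\Delta_y-\tfrac{\hbar^2}8\Delta_x+V(x)+w_+,\qquad \LL=-\hbar^2\nabla_x\cdot\nabla_y+w_- ,
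\]
and $-i\hbar\nabla_y$ corresponds to $p$. Commuting $\theta(y)$ with $-i\hbar\nabla_y$ or $\hbar^2\Delta_y$ costs $O(\hbar)$ on functions supported in $|p|\le R$. Finally, $|1-\theta(y)|\le C|y|$.
\end{proof}

\section{Scaling limits}\label{S3}

This section is motivation only. Expanding $w_+\approx\frac18y\cdot V''y$ in \eqref{Jid} gives
\[
\JJ\approx\hh-\frac{\hbar^2}8\Big(\Delta_x+\sum_{i,j}\partial_{ij}V\,\partial_{p_i}\partial_{p_j}\Big).
\]
Apply this to a function of $\lambda=(\hh-\mu)/\eps$. The largest term arises when both derivatives fall on $\lambda$, so
\[
\frac{\JJ-\mu}\eps\approx\lambda-\frac{\hbar^2}{\eps^3}\,\frac\kappa8\,\partial_\lambda^2 .
\]
The two terms balance for $\eps=\hbar^{2/3}$. The function $\WW(\kappa,\cdot)$ is the negative spectral projection of this Airy operator, applied to the constant $1$. An error of order one in a layer of volume $\eps$ has norm $\eps^{1/2}=\hbar^{1/3}$.

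If $V$ is only in $\CC^s$, then $w_+=O(|y|^s)$, and $y$ has size $\hbar/\eps$ in the layer. The balance $(\hbar/\eps)^s=\eps$ gives $\eps=\hbar^{s/(s+1)}$, as in Theorem~\ref{T3}.

\section{Proofs}\label{S4}

We first prove estimates for $AP$, with $a\in C_c^\infty$. Their constants depend only on the potential near the support of $a$, which is essential in Section~\ref{Scrit}.

\subsection{Localisation}

\begin{lem}\label{Lloc}
Let $V\in\CC^\alpha$ with $0<\alpha\le1$, let $0<\hbar\le1$, and let $\phi\in C_c^\infty(\R^d)$ be real and supported in $\Omega$. There is $R_0$ such that, for $\psi\in C_c^\infty(\R^d)$ equal to $1$ on $\{|p|\le R_0\}$,
\[
\|\phi P\|\le C,\qquad\|\phi P-\Op(\phi(x)\psi(p))P\|\le C\hbar^\alpha .
\]
The constants depend only on the cut-offs and on a bound for $\|V-\mu\|_{\CC^\alpha(\Omega')}$. If $\phi=1$ near $\{V\le\mu\}$, then also $\|(1-\phi)P\|=O(\hbar)$.
\end{lem}

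\begin{proof}
Let $\Omega''$ be the $\frac14$-neighbourhood of $\Omega$. For $u\in\operatorname{Ran}P$ and $x\in\Omega''$, the function
\[
U(t,\xi)=\big[\cos\big(t\sqrt{2(\mu-H)}\big)u\big](x+\hbar\xi)
\]
solves $\Delta_{t,\xi}U=2(V(x+\hbar\xi)-\mu)U$. The interior estimate for elliptic equations \cite[Theorem 8.17]{GT} gives
\[
|u(x)|^2\le C\int_{|(t,\xi)|<1/4}|U|^2\le C\hbar^{-d}\|u\|_{L^2}^2 .
\]
Hence $P(x,x)\le C\hbar^{-d}$ on $\Omega''$, and $\|\one_{\Omega''}P\|\le C$.

Now let $Hu=eu$ with $e<\mu$. For real, smooth $g$, constant outside a compact set,
\begin{equation}\label{ims}
\tfrac12\|\hat p(gu)\|_{L^2}^2+\int(V-e)|gu|^2=\tfrac{\hbar^2}2\|u\nabla g\|_{L^2}^2 .
\end{equation}
Taking $g=1$ on $\Omega$ and supported in $\Omega''$, we see that $f=[\frac12\hat p^2,\phi]u$ satisfies $\|f\|_{L^2}\le C\hbar\|u\|_{L^2(\Omega'')}$.

Let $\tilde V$ be a bounded, globally H\"older extension of $V|_\Omega$, and let $v=(1-\psi(\hat p))\phi u$. Then
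\[
(\tfrac12\hat p^2+\tilde V-e)v=(1-\psi(\hat p))f+[\psi(\hat p),\tilde V]\phi u .
\]
The commutator has operator norm $O(\hbar^\alpha)$ by Schur's test. Choose $\frac12R_0^2\ge1+\sup|\tilde V-\mu|$. Pairing the equation with $v$ gives $\|v\|_{L^2}\le C\hbar^\alpha\|u\|_{L^2(\Omega'')}$. Summing the squares over an eigenbasis of $\operatorname{Ran}P$ yields $\|(1-\psi(\hat p))\phi P\|\le C\hbar^\alpha$, and (W1) gives the second estimate.

For the last claim take $g=1-\phi$ in \eqref{ims}, note that $V-e\geq c>0$ on its support, and sum again.
\end{proof}

\begin{lem}\label{Ltr}
Let $d\ge2$, $V\in\CC^s$ and $\beta=\min(s,1)$, or let $d=1$, $V\in C^{1,1}_{\rm loc}$ and $\beta=3/4$. For $a\in C_c^\infty$ we have $\|A\Op(\chi_D)-\Op(a\chi_D)\|=O(\hbar^{\beta/2})$. Consequently
\begin{equation}\label{transfer}
\|\sigma_{AP}-a\chi_D\|\le\|A\|_\op\|\sigma_P-\chi_D\|+O(\hbar^{\beta/2}).
\end{equation}
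\end{lem}

\begin{proof}
By Fourier inversion and (W3), it suffices to show that $|D\triangle(D+\zeta)|\le C|\zeta|^\beta$ for $|\zeta|\le1$. If $d\ge2$, this set lies in a bounded part of $\{|\hh-\mu|\le C|\zeta|^\beta\}$, and Lemma~\ref{Lshell}(i) applies.

If $d=1$, put $f=2(\mu-V)$ and $g=(f_++|\zeta|^2)^{1/2}-|\zeta|$. Then $g$ has compact support and $|g-\varrho_\mu|\le|\zeta|$, so $|D\triangle(D+\zeta)|\le C|\zeta|(1+\int|g'|)$. Finally,
\[
\Big(\int|g'|\Big)^2\le C\int_{f>0}\frac{f'^2}{f+|\zeta|^2}=-C\int f''\log\Big(1+\frac{f_+}{|\zeta|^2}\Big)\le C|\zeta|^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Asymptotics of the resolvent}\label{Sres}
In this subsection and the next, $a\in C_c^\infty$ is supported in $K$, $0<\hbar\le1$, and $V\in\CC^s$ with $0<s\le2$. We put
\[
r=\hbar^{\frac1{s+1}},\qquad\eps=r^s,\qquad\text{so that }\hbar=r\eps ,
\]
and we assume that
\begin{equation}\label{shell}
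|\{z\in K:|\hh(z)-\mu|\le E\}|\le C_0E\qquad\text{for all }E\ge\eps .
\end{equation}
By Lemma~\ref{Lshell}(i) this holds if $\Omega$ is regular. A dyadic decomposition then gives
\begin{equation}\label{shell2}
\|(\hh-\mu-it)^{-1}\|_{L^2(K)}\le C|t|^{-1/2}\qquad(|t|\geq\eps).
\end{equation}

\begin{lem}\label{Lap}
Let $\KK=\JJ$ if $s>1$, and $\KK=\RR$ if $s\le1$. For real $t$ with $|t|\ge\eps$,
\[
\Big\|(\KK-\mu-it)^{-1}\Theta a-\Theta\frac a{\hh-\mu-it}\Big\|\le C\eps|t|^{-3/2}.
\]
The constant depends only on $a$, $K$, $s$, $C_0$ and a bound for $\|V-\mu\|_{\CC^s(\Omega')}$.
\end{lem}

\begin{proof}
Let $V_r$ be the convolution of $V$ with an even mollifier supported in $\{|x|\le r/2\}$. On $\Omega$,
\[
|V-V_r|\le C\eps,\qquad|\nabla V_r|\le C(1+\eps/r),\qquad|V_r''|\le C\eps/r^2 .
\]
Put $g=\frac12|p|^2+V_r-\mu-it$ and $q=a/g$. On $K$ the quantities $|g|$ and $|\hh-\mu-it|$ are comparable, and $|g|\ge\eps$. With $N=|t|^{-1/2}$, \eqref{shell2} gives
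\begin{gather*}
\|q\|\le CN,\qquad\|\Delta_pq\|\le C\eps^{-2}N,\\
\|\nabla_xq\|\le C(\eps^{-1}+r^{-1})N,\qquad\|\Delta_xq\|\le C(\eps^{-2}+r^{-2})N .
\end{gather*}
Therefore $\hbar^2\|\Delta_xq\|\le C(r^2+\eps^2)N\le C\eps N$. Since $|y|^s\le\eps+\eps r^{-2}|y|^2$, we also have
\[
\big\||Y|^sq\big\|\le\eps\|q\|+\eps^3\|\Delta_pq\|\le C\eps N .
\]
As $|\theta w_+|\le C|y|^s$, \eqref{Jid} shows that $\|(\JJ-\mu-it)\Theta q-\Theta a\|\le C\eps N$.

If $s\le1$, then in addition $|\theta w_-|\le C|y|^s$ and $\hbar\|\nabla_xq\|\le C(r+\eps)N\le C\eps N$. By \eqref{Lidq}, the same bound then holds with $\RR$ in place of $\JJ$.

Now apply $(\KK-\mu-it)^{-1}$, whose norm is at most $1/|t|$. Replacing $q$ by $a/(\hh-\mu-it)$ costs another $C\eps N/|t|$.
\end{proof}

When $s=2$ we have $\eps=\hbar^{2/3}$. We then write $\lambda=(\hh-\mu)/\eps$, and we use the function $G_\eta$ defined in \eqref{G}.

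\begin{lem}\label{Lairy}
Let $s=2$ and let $\Omega$ be regular. Uniformly for $\eta$ in compact subsets of $\R\setminus\{0\}$,
\[
\big\|\eps(\JJ-\mu-i\eps\eta)^{-1}\Theta a-a\,G_\eta(\kappa,\lambda)\big\|=o(\eps^{1/2}).
\]
\end{lem}

\begin{proof}
Fix a small $\rho>0$, and let $\kappa_\rho$ be $\kappa$ mollified in $x$ at scale $\rho$. Put $w_0=w_+-\frac18y\cdot V''(x)y$ and
\[
\omega_\rho(x)=\sup_{|p|\le R}|\kappa-\kappa_\rho|+\sup_{0<|y|\le\rho}|w_0(x,y)|/|y|^2 .
\]
The functions $\omega_\rho$ are uniformly bounded on $\Omega$. They tend to $0$ almost everywhere as $\rho\to0$, by the theorems of Lebesgue and Rademacher. Moreover
\begin{equation}\label{w0}
|\theta w_0|\le\omega_\rho(x)|y|^2+C\rho^{-2}|y|^4 .
\end{equation}

Let $q=aG_\eta(\kappa_\rho,\lambda)\in H^2$ and $\mathcal D=\Delta_x+\sum\partial_{ij}V\,\partial_{p_i}\partial_{p_j}$. Since $\hbar^2=\eps^3$, \eqref{Jid} becomes
\begin{multline}\label{quasi}
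\Big(\frac{\JJ-\mu}\eps-i\eta\Big)\Theta q=\Theta\Big[(\lambda-i\eta)q-\frac{\eps^2}8\mathcal Dq\Big]\\
+\eps^{-1}(\theta w_0)(x,Y)q+O(\eps^{1/2}\|q\|).
\end{multline}
The function $G_\eta$ and all its derivatives are $O(\langle\lambda\rangle^{-1})$, and $\nabla\lambda=\eps^{-1}(\nabla V,p)$. Hence, with $C$ independent of $\rho$,
\begin{gather*}
\eps^2\mathcal Dq=\kappa\,a\,(\partial_\lambda^2G_\eta)(\kappa_\rho,\lambda)+O_\rho(\eps\langle\lambda\rangle^{-1}),\\
\eps^2|\Delta_pq|\le(C+O_\rho(\eps))\langle\lambda\rangle^{-1},\qquad\eps^4|\Delta_p^2q|=O_\rho(\langle\lambda\rangle^{-1}).
\end{gather*}
Recall that $\|\langle\lambda\rangle^{-1}\|_{L^2(K)}\le C\eps^{1/2}$. By the equation \eqref{ode}, the bracket in \eqref{quasi} equals
\[
a+\tfrac18(\kappa_\rho-\kappa)\,a\,\partial_\lambda^2G_\eta+O_\rho(\eps\langle\lambda\rangle^{-1}).
\]
By \eqref{w0}, the term containing $w_0$ has norm at most
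$\|\omega_\rho\,\eps^2\Delta_pq\|+C\rho^{-2}\eps^5\|\Delta_p^2q\|$. So the right side of \eqref{quasi} differs from $\Theta a$ by at most
\[
C\|\omega_\rho\langle\lambda\rangle^{-1}\|_{L^2(K)}+O_\rho(\eps)
\]
in norm. The quantities $\|(1-\Theta)q\|$ and $\|q-aG_\eta(\kappa,\lambda)\|$ obey the same bound.

Apply the inverse of $\eps^{-1}(\JJ-\mu)-i\eta$, whose norm is at most $1/|\eta|$. By Lemma~\ref{Lshell}(ii), the norm in the statement, divided by $\eps^{1/2}$, has upper limit at most $C\|\omega_\rho\|_{L^6(\Omega)}$. Let $\rho\to0$.
\end{proof}

\subsection{Asymptotics of the symbols}
For $E>0$ let $F_E(u)=\frac12-\frac1\pi\arctan(u/E)$. Then
\begin{equation}\label{FE}
F_E(u)-F_{E'}(u)=-\frac1{2\pi}\int_{E<|t|<E'}\frac{dt}{u-it},\qquad|F_0(u)-F_E(u)|\le\frac E{|u-iE|}.
\end{equation}
The next lemma takes the place of a Tauberian theorem.

\begin{lem}\label{Ltaub}
Let $\KK\in\{\JJ,\RR\}$, $0<E\le1$, and $\tilde\hh=\frac12|p|^2+\tilde V(x)$ with $\tilde V$ continuous. Put
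\[
\dd(t)=\Big\|(\KK-\mu-it)^{-1}\Theta a-\Theta\frac a{\tilde\hh-\mu-it}\Big\| .
\]
Let $\fl(E)=\|\one_{|\LL|>E}\Theta a\|$ if $\KK=\JJ$, and $\fl(E)=0$ if $\KK=\RR$. Then, with $C$ depending only on $a$,
\begin{align}
\|\sigma_{AP}-F_E(\KK-\mu)\Theta a\|&\le2E\|(\KK-\mu-iE)^{-1}\Theta a\|+\fl(E)+C\hbar,\label{ta}\\
\|F_E(\KK-\mu)\Theta a-aF_E(\tilde\hh-\mu)\|&\le\int_{|t|>E}\dd(t)\,dt+C\hbar/E,\label{tb}
\end{align}
and
\begin{equation}\label{tc}
\|\sigma_{AP}-a\one_{\tilde\hh<\mu}\|\le3E\Big\|\frac a{\tilde\hh-\mu-iE}\Big\|+2E\,\dd(E)+\int_{|t|>E}\dd+\fl(E)+\frac{C\hbar}E .
\end{equation}
\end{lem}

\begin{proof}
We have $\sigma_{AP}=F_0(\RR-\mu)\Theta a+O(\hbar)$. For $\KK=\RR$, \eqref{ta} follows from \eqref{FE}. For $\KK=\JJ$ it follows from the joint functional calculus and the inequality
\[
|F_0(j-l/2)-F_E(j)|\le\frac{2E}{|j-iE|}+\one_{|l|>E}.
\]
To check this, let $|l|\le E$. If $|j|>E/2$, then $F_0(j-l/2)=F_0(j)$. If $|j|\le E/2$, the right side exceeds $1$.

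As $E'\to\infty$, both $F_{E'}(\KK-\mu)\Theta a$ and $\Theta[aF_{E'}(\tilde\hh-\mu)]$ tend to $\frac12\Theta a$. By \eqref{FE}, their difference at $E$ therefore has norm at most $\int_{|t|>E}\dd$. Removing $\Theta$ from the second costs $C\hbar/E$, by Lemma~\ref{Lid}. This proves \eqref{tb}. Adding \eqref{ta}, \eqref{tb} and the inequality in \eqref{FE} gives \eqref{tc}.
\end{proof}

\begin{prop}[Local asymptotics]\label{Ploc}
In the setting of Section~\ref{Sres}:

\textup{(i)} $\|\sigma_{AP}-a\chi_D\|\le C\eps^{1/2}$, with $C$ as in Lemma~\ref{Lap}.

\textup{(ii)} If $s=2$ and $\Omega$ is regular, then $\|\sigma_{AP}-a\WW(\kappa,\lambda)\|=o(\hbar^{1/3})$.
\end{prop}

\begin{proof}
(i) Use \eqref{tc} with $\tilde\hh=\hh$ and $E=\eps$, together with \eqref{shell2} and Lemma~\ref{Lap}. If $s>1$, then $\|\LL\Theta a\|\le C\hbar$ by \eqref{Lidq}, so $\fl(\eps)\le C\hbar/\eps$. Finally, $\hbar/\eps=r\le\eps^{1/2}$.

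(ii) Take $\KK=\JJ$ and fix $0<\delta<1<\Lambda$. We first show that
\begin{equation}\label{lsmall}
\fl(\delta\eps)=o(\eps^{1/2}).
\end{equation}
Take the Fourier transform in $p$ in \eqref{Lidq}. By dominated convergence, $\hbar^{-1}\LL\Theta a$ tends in $L^2$ to $b=-i(p\cdot\nabla_x-\nabla V\cdot\nabla_p)a$. Since $\hbar/\eps=\eps^{1/2}$,
\[
\fl(\delta\eps)\le\delta^{-1}\eps^{1/2}\big(\|\one_{|\LL|>\delta\eps}\,b\|+o(1)\big).
\]
For $b'\in C_c^\infty$, Lemma~\ref{Lid} gives $\|\one_{|\LL|>\delta\eps}b'\|=O(\hbar/\eps)\to0$. By density these projections tend strongly to zero, and \eqref{lsmall} follows.

Next, $\|G_\delta(k,\cdot)\|_{L^2}^2=\pi/\delta$ for all $k$. Apply Lemma~\ref{Lshell}(iii) to $G_\delta(k,\cdot)-G_\delta(0,\cdot)$ and Lemma~\ref{Lshell}(i) to $G_\delta(0,\cdot)$. This gives
\[
\|aG_\delta(\kappa,\lambda)\|\le(C\delta^{-1/2}+o(1))\,\eps^{1/2},
\]
with $C$ independent of $\delta$. By \eqref{ta}, \eqref{lsmall} and Lemma~\ref{Lairy},
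\[
\|\sigma_{AP}-F_{\delta\eps}(\JJ-\mu)\Theta a\|\le(C\delta^{1/2}+o(1))\,\eps^{1/2}.
\]
By \eqref{tb} and Lemma~\ref{Lap},
\[
\|F_{\Lambda\eps}(\JJ-\mu)\Theta a-aF_\Lambda(\lambda)\|\le C\Lambda^{-1/2}\eps^{1/2}.
\]
By \eqref{FE} and Lemma~\ref{Lairy}, and then by \eqref{XidL}, up to an error $o(\eps^{1/2})$ in norm,
\begin{align*}
(F_{\delta\eps}-F_{\Lambda\eps})(\JJ-\mu)\Theta a&=-\frac a{2\pi}\int_{\delta<|\eta|<\Lambda}G_\eta(\kappa,\lambda)\,d\eta\\
&=a\big[F_\delta(\lambda)-F_\Lambda(\lambda)+\Xi_{\delta,\Lambda}(\kappa,\lambda)\big].
\end{align*}
Also $\|a(F_\delta-F_0)(\lambda)\|\le C(\delta\eps)^{1/2}$, by \eqref{FE} and Lemma~\ref{Lshell}(i). Since $\WW=F_0+\Xi$, Lemma~\ref{Lshell}(iii) yields
\begin{multline*}
\limsup_{\hbar\to0}\eps^{-1/2}\|\sigma_{AP}-a\WW(\kappa,\lambda)\|\le C\delta^{1/2}+C\Lambda^{-1/2}\\
+\Big(\int|a|^2\,\|(\Xi_{\delta,\Lambda}-\Xi)(\kappa,\cdot)\|_{L^2(\R)}^2\,d\nu_\mu\Big)^{1/2}.
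\end{multline*}
The last term tends to zero as $\delta\to0$ and $\Lambda\to\infty$, by \eqref{Xi}, \eqref{XidL}, Plancherel's theorem and dominated convergence.
\end{proof}

\subsection{Critical energies in one dimension}\label{Scrit}
Let $d=1$, $\mu=0$ and $V\in\CC^s$, where we may assume that $4<s<5$. We keep $\lambda=\hh/\hbar^{2/3}$. Let $Z=\{V=V'=0\}$ and $T=P-\Op(\chi_D)$. For $U\subset\R$ put
\[
\EE(U)=\|\one_UT\|^2+\|\Xi(\kappa,\lambda)\|^2_{L^2(U\times\R)} ,
\]
where $\one_U$ acts by multiplication. Our aim is to show that $\EE$ is small near $Z$.

Consider the closed dyadic intervals $I$ of length $\ell\le1$ inside a fixed interval $[-L,L]$, where $L\in\mathbb N$ and $Z\subset(-L,L)$. With $3I$ the concentric triple of $I$, define
\begin{gather*}
m_I(x)=|V(x)|+\ell|V'(x)|,\qquad S_I=\ell^2\sup_{3I}|V''|,\\
M_I=S_I+\sup_{3I}m_I,\qquad\alpha_I=\big(\ell M_I^{1/2}\big)^{1/3}.
\end{gather*}
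Call $I$ \emph{good} if $\sup_{3I}m_I>15S_I$, and \emph{bad} otherwise. Taylor's formula gives $m_I(x')\le4m_I(x)+\frac{15}2S_I$ for $x,x'\in3I$. Hence
\begin{equation}\label{good}
\inf_{3I}m_I\ge M_I/9>0\qquad\text{if $I$ is good.}
\end{equation}

\begin{lem}\label{Lint}
If $I$ is good or $\alpha_I^3\le\hbar$, then $\EE(I)\le C\hbar^{2/3}\max(\alpha_I,\hbar^{1/3})$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $M=\max(M_I,\hbar^2/\ell^2)$. Translate the centre of $I$ to $0$, and divide $x$ by $\ell$, $p$ by $\sqrt M$, and $V$ by $M$. This replaces $\hbar$ by $\hbar'=\hbar/(\ell\sqrt M)\le1$, leaves the function $\Xi(\kappa,\lambda)$ invariant, and divides $\EE(I)$ by $\ell\sqrt M$. It therefore suffices to show that $\EE(I)\le C\hbar'^{2/3}$ in the new variables. We drop the prime.

Now $I=[-\frac12,\frac12]$, and $V$, $V'$, $V''$ are bounded by $1$ on $3I$. Take $\Omega=[-1,1]$, so that $\Omega'=3I$. Either $\hbar=1$, or \eqref{good} holds with $M_I=1$. In both cases \eqref{shell} holds, for $s=2$, with a constant depending only on $R$. This is trivial in the first case, and follows from Lemma~\ref{Lshell}(i) in the second.

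Fix $\phi$ supported in $\Omega$ and equal to $1$ on $I$, and fix $\psi$ as in Lemma~\ref{Lloc}, with $R_0\geq2$. That lemma and Proposition~\ref{Ploc}(i), applied to $a=\phi\psi$, give
\[
\|\phi P-\Op(\phi\chi_D)\|\le C\hbar^{1/3}.
\]
The kernel of $\Op(\chi_D)$ is $\sin(\varrho_0(x)y/\hbar)/(\pi y)$. The kernel of $\one_I\Op((1-\phi)\chi_D)$ is thus bounded by $C\one_I(x+\frac y2)\min(1,|y|^{-1})$, and the squared norm of this operator is at most $C\hbar$. Hence $\|\one_IT\|^2\le C\hbar^{2/3}$.

Finally, \eqref{Xib} gives $|\Xi(\kappa,\lambda)|^2\le C\min(1,\hbar\langle p\rangle|\hh|^{-3/2})$ on $I\times\R$. The integral of this over $|p|\le2$ is at most $C\hbar^{2/3}$, by \eqref{shell}. The integral over $|p|>2$ is at most $C\hbar$.
\end{proof}

\begin{lem}\label{Lpack}
$\sum_{I\text{ bad}}\alpha_I<\infty$.
\end{lem}

\begin{proof}
Fix $\ell$. Let $J$ be a dyadic interval of length $\ell'\in[\ell,1]$, and let $Q$ be the Taylor polynomial of degree $4$ of $V$ at its centre. On $3J$ we have $|(V-Q)^{(j)}|\le C\ell'^{\,s-j}$ for $j\le2$.

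Suppose that $I\subset J$ has length $\ell$ and lies at distance at least $21\ell$ from the complex zeros of $Q$. This excludes a bounded number of intervals; if $Q\equiv0$, we exclude none. Then $\ell^2|Q''|\le\frac1{30}|Q|$ on $3I$, so
\[
S_I\le\tfrac1{30}\sup_{3I}|V|+C\ell'^{\,s}.
\]
If $I$ is bad, then $\sup_{3I}|V|\le15S_I$, and it follows that $M_I\le16S_I\le C\ell'^{\,s}$.

Thus, for each $\ell'$, at most $C/\ell'$ bad intervals of length $\ell$ have $M_I>C\ell'^{\,s}$. In other words, the $n$-th largest value of $M_I$ among these intervals is at most $Cn^{-s}$. Therefore
\[
\sum_{I\text{ bad},\ |I|=\ell}\alpha_I\le C\ell^{1/3}\sum_{n\le2L/\ell}n^{-s/6}\le C\ell^{(s-4)/6},
\]
which is summable over dyadic $\ell$.
\end{proof}

\begin{prop}\label{Pcrit}
Let $U_n$ be the union of the closed dyadic intervals of length $2^{-n}$ that meet $Z$. Then
$\lim_{n\to\infty}\limsup_{\hbar\to0}\hbar^{-2/3}\EE(U_n)=0$.
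\end{prop}

\begin{proof}
The intervals that form $U_n$ are bad, by \eqref{good}. Starting from them, keep bisecting every interval that is bad and has $\alpha_I^3>\hbar$. The process stops, because $\alpha_I\le C\ell^{1/3}$. Lemma~\ref{Lint} applies to each final interval $I$.

If $I$ is one of the initial intervals, then $\EE(I)\le C\hbar$. Otherwise its parent $\hat I$ is bad and $\alpha_{\hat I}\ge\max(\alpha_I,\hbar^{1/3})$, so $\EE(I)\le C\hbar^{2/3}\alpha_{\hat I}$. Summing,
\[
\EE(U_n)\le C2^n\hbar+C\hbar^{2/3}\sum_{I\text{ bad},\ |I|\le2^{-n}}\alpha_I .
\]
Lemma~\ref{Lpack} concludes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}, and of Proposition~\ref{P1}}

We begin with two reductions. Let $V\in\CC^s$ and $\alpha=\min(s,1)$. Choose $b=\phi(x)\psi(p)$ as in Lemma~\ref{Lloc}, with $b=1$ on $B$. Then $\|P\|=O(1)$ and $\|P-\Op(b)P\|=O(\hbar^\alpha)$. By admissibility and (W1),
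\[
\|PAP-P\Op(ab)P\|=O(\hbar^\alpha).
\]
This is negligible in all three theorems, so \emph{we may assume that $a\in C_c^\infty$}.

Next, let $\chi$ be real, and suppose that $\|\sigma_{AP}-a\chi\|$ and $\|\sigma_{A^*P}-\bar a\chi\|$ are at most $\delta$. Taking adjoints gives $\|\sigma_{PA}-a\chi\|\le\delta$. Hence
\[
\|AP-PAP\|=\|(1-P)(AP-PA)\|\le2\delta ,
\]
and \emph{it suffices to prove the upper bounds for $AP$}.

Under (H), the functions $a\WW(\kappa,\lambda)$ and $a\chi_D^\hbar$ differ by $O(\hbar^{1/2})$. This follows from \eqref{Xib}, because $\hh-\mu\ge c>0$ outside $B$. We may thus use them interchangeably.

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
If $d\ge2$ or $\mu$ is a regular value, every compact $\Omega$ is regular, and Theorem~\ref{T2} follows from Proposition~\ref{Ploc}(ii). Lemma~\ref{Lshell}(iii) and \eqref{cstar} give
\begin{equation}\label{lim}
\hbar^{-2/3}\|a\,\Xi(\kappa,\lambda)\|^2\longrightarrow c_*\int|a|^2|\kappa|^{1/3}d\nu_\mu .
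\end{equation}
Since $\WW(\kappa,\lambda)=\chi_D+\Xi(\kappa,\lambda)$, Theorem~\ref{T1} follows.

Now let $d=1$ and let $\mu=0$ be a critical value. The set $U_n$ is a neighbourhood of $Z$. Choose a smooth $\phi_n$, supported in $U_n$, with $0\le\phi_n\le1$ and $\phi_n=1$ near $Z$. Write $a=a_0+a_1$ with $a_1=\phi_na$. Proposition~\ref{Ploc}(ii) and \eqref{lim} apply to $a_0$. For $A_1=\Op(a_1)$ we have
\[
A_1P=A\phi_nT+(A_1-A\phi_n)T+A_1\Op(\chi_D).
\]
The first term has norm at most $C\EE(U_n)^{1/2}$, with $C$ independent of $n$. For fixed $n$, the second is $O(\hbar)$ by (W1). The third has symbol $a_1\chi_D+O(\hbar^{3/8})$ by Lemma~\ref{Ltr}. Since also $\|a_1\Xi(\kappa,\lambda)\|\le C\EE(U_n)^{1/2}$, we get
\[
\limsup_{\hbar\to0}\hbar^{-1/3}\|\sigma_{AP}-a\WW(\kappa,\lambda)\|\le C\limsup_{\hbar\to0}\hbar^{-1/3}\EE(U_n)^{1/2}.
\]
Letting $n\to\infty$ proves Theorem~\ref{T2}, by Proposition~\ref{Pcrit}.

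The same splitting shows that the left side of \eqref{lim} is bounded. As $|a_0|\le|a|$, the integrals $\int|a_0|^2|\kappa|^{1/3}d\nu_0$ are then bounded uniformly in $n$. Moreover $a_0\to a$ pointwise over $\{V<0\}$. By Fatou's lemma the integral in \eqref{lim} is finite. Dominated convergence and Proposition~\ref{Pcrit} now show that \eqref{lim} holds for $a$, which proves Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The upper bound is Proposition~\ref{Ploc}(i). For the lower bound we show that $P$ does not follow a fast oscillation of the potential, while $\chi_D$ does. Let
\[
V=\tfrac12|x|^2+\sum_{m\geq m_0}k_m^{-s}\cos(k_mx_1),\qquad k_m=2^{m!},\qquad\mu=8,
\]
with $m_0$ so large that $\sum k_m^{-s}\le1$. The series is lacunary and $s$ is not an integer, so $V\in\CC^s$. Take $a\in C_c^\infty(\{p_1>1\})$ equal to $1$ on $\{|x|\le\frac12,\ p_1\ge2,\ |p|\le5\}$. Fix $M\ge1$, let $n\to\infty$, and put
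\[
k=k_n,\qquad\gamma=k^{-s},\qquad\hbar=M\gamma/k,\qquad E=\gamma/M .
\]
Below, $C$ and $c$ are independent of $M$ and $n$, while the terms $o(\cdot)$ may depend on $M$.

Let $\tilde V$ be $V$ without the terms $m\ge n$, and let $\tilde\hh=\frac12|p|^2+\tilde V$. The first two derivatives of $\tilde V$ are at most $k^{o(1)}$ on compact sets, and the terms $m>n$ sum to $O(k^{-\infty})$. The term $m=n$ contributes $\gamma\cos(kx_1)\cos(ky_1/2)$ to $V+w_+$. So \eqref{Jid} gives
\begin{equation}\label{Jlow}
\JJ\Theta q=\Theta(\tilde\hh+\gamma S)q+O\big(\hbar\|q\|+\hbar^2k^{o(1)}\|\nabla^2q\|\big),
\end{equation}
where $Sq=\frac12\cos(kx_1)(q^++q^-)$ and $q^\pm(x,p)=q(x,p\pm\frac12M\gamma e_1)$.

For $|t|\ge E$ put
\[
g=\tilde\hh-\mu-it,\qquad q_0=a/g,\qquad q_1=-\gamma(Sq_0)/g,\qquad q=q_0+q_1 .
\]
Then $(g+\gamma S)q=a+\gamma Sq_1$. By Lemma~\ref{Lshell}(i), $\|1/g\|_{L^2(K)}\le C|t|^{-1/2}$. For large $n$ we have $|g-g^\pm|\ge M\gamma/4$ on the support of $a^\pm$, and there
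\[
\frac1{|g||g^\pm|}\le\frac4{M\gamma}\Big(\frac1{|g|}+\frac1{|g^\pm|}\Big).
\]
Together with $|g|\ge|t|$, this gives
\[
\|q_1\|\le C|t|^{-1/2}\min(1/M,\gamma/|t|).
\]
Each derivative of $q$ costs a factor of at most $k^{o(1)}\max(k,1/\gamma)$, and
$\hbar^2\max(k,1/\gamma)^2=M^2\max(\gamma^2,k^{-2})$. As $0<s<2$, the error in \eqref{Jlow} is $o(\gamma)|t|^{-1/2}$, uniformly in $|t|\geq E$. In the notation of Lemma~\ref{Ltaub}, with $\KK=\JJ$, we obtain for large $n$
\begin{align*}
\dd(t)&\le(1+\gamma/|t|)\|q_1\|+o(\gamma)|t|^{-3/2}\\
&\le C|t|^{-1/2}\min(1/M,\gamma/|t|)+CE|t|^{-3/2}.
\end{align*}
Hence $E\,\dd(E)+\int_{|t|>E}\dd\le CE^{1/2}$.

By \eqref{Lidq}, $\|\LL\Theta a\|\le C\hbar(k^{o(1)}+\gamma k)$. Since $\hbar/E=M^2/k$, this gives $\fl(E)+\hbar/E=o(\gamma^{1/2})$. Now \eqref{tc} shows that, for large $n$,
\[
\|\sigma_{AP}-a\one_{\tilde\hh<\mu}\|\le C(\gamma/M)^{1/2}.
\]
On the other hand, polar coordinates in $p$ give
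\[
\|a(\chi_D-\one_{\tilde\hh<\mu})\|^2\ge c\int_{|x|\le1/2}|V-\tilde V|\,dx\ge c\gamma .
\]
Fixing $M$ large, we conclude that $\|\sigma_{AP}-a\chi_D\|\ge c\gamma^{1/2}=c(\hbar/M)^{\frac s{2s+2}}$ for large $n$. Since $\frac12\min(s,1)>\frac s{2s+2}$, \eqref{transfer} transfers this lower bound to $\sigma_P-\chi_D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
(i) Take disjoint intervals $[x_j,x_j+\ell_j]\subset[0,1]$ with $\ell_j=c/(j\log^2(j+1))$. Let $0\le g\in C_c^\infty(0,1)$ be nonzero. Let $V_0\ge0$ be smooth, zero on $[0,1]$ and infinite at infinity. Put $\mu=0$ and
\[
V=V_0-\sum_j\ell_j^s\,g\Big(\frac{x-x_j}{\ell_j}\Big)\in\CC^s .
\]
By scaling, the $j$-th well contributes at least $c\ell_j^{(s+2)/6}$ to $\int|\kappa|^{1/3}d\nu_0$. The sum of these contributions diverges, because $s<4$. So $\int a^2|\kappa|^{1/3}d\nu_0$ can be made arbitrarily large with $a\in C_c^\infty(\{V<0\}\times\R)$ and $0\le a\le1$. For such $a$, Proposition~\ref{Ploc}(ii), \eqref{lim}, \eqref{transfer} and (W2) give
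\[
\liminf_{\hbar\to0}\hbar^{-2/3}\|\sigma_P-\chi_D\|^2\ge C_d^{-2}c_*\int a^2|\kappa|^{1/3}d\nu_0 .
\]

(ii) The eigenfunctions are products of Hermite functions. Their eigenvalues are $\hbar(2|n'|+n_d+d-\frac12)$, where $n'=(n_1,\dots,n_{d-1})$. For fixed $n'$, the eigenvalue is below $1$ exactly when $0\le n_d<2(N-|n'|)$. This leaves an even number of consecutive values of $n_d$. By parity, the projection on the $n_d$-th Hermite function has symbol $2(-1)^{n_d}$ at the origin. The sum over $n_d$ therefore vanishes on $\{x_d=p_d=0\}$. Finally, $\kappa>0$ on $\Sigma$ and $\Ai_1(0)=\frac13$.
\end{proof}

\appendix

\section{The Airy profile and its Fourier transform}\label{AppA}

Let $\Xi(k,\lambda)=\WW(k,\lambda)-F_0(\lambda)$. Then $\Xi(0,\cdot)=0$, and $\Xi$ is continuous in $k$ for $\lambda\ne0$. The asymptotics of $\Ai_1$ \cite[\S9.10]{DLMF} give
\begin{equation}\label{Xib}
|\Xi(k,\lambda)|^2\le C\min\big(1,|k|^{1/2}|\lambda|^{-3/2}\big).
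\end{equation}
As functions in $L^2(\R_\lambda)$,
\begin{equation}\label{Xi}
\Xi(k,\lambda)=\frac1{2\pi i}\int_\R e^{-i\tau\lambda}\,\frac{e^{-ik\tau^3/24}-1}\tau\,d\tau .
\end{equation}
Indeed, for $k\neq0$ both sides are in $L^2$ and have derivative $\delta_0-2|k|^{-1/3}\Ai(2\lambda/k^{1/3})$. Plancherel's theorem and the formula $\int_0^\infty(1-\cos u^3)u^{-2}du=\frac{\sqrt3}2\Gamma(\frac23)$ give
\begin{equation}\label{cstar}
\int_\R|\Xi(k,\lambda)|^2d\lambda=c_*|k|^{1/3}.
\end{equation}

For real $\eta\ne0$ define
\begin{equation}\label{G}
G_\eta(k,\lambda)=i\int_0^{\operatorname{sgn}(\eta)\infty}e^{-i\tau\lambda-\eta\tau-ik\tau^3/24}\,d\tau .
\end{equation}
Then $G_\eta(0,\lambda)=(\lambda-i\eta)^{-1}$ and $\|G_\eta(k,\cdot)\|_{L^2}^2=\pi/|\eta|$. Differentiating the integrand in $\tau$ shows that
\begin{equation}\label{ode}
\Big(\lambda-i\eta-\frac k8\partial_\lambda^2\Big)G_\eta=1 .
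\end{equation}
One integration by parts shows that $G_\eta$ and all its derivatives in $(k,\lambda)$ are $O(\langle\lambda\rangle^{-1})$, locally uniformly in $k\in\R$ and $\eta\neq0$. Finally, by Fubini's theorem,
\begin{equation}\label{XidL}
\begin{split}
\Xi_{\delta,\Lambda}(k,\lambda)&:=-\frac1{2\pi}\int_{\delta<|\eta|<\Lambda}\big[G_\eta(k,\lambda)-G_\eta(0,\lambda)\big]d\eta\\
&=\frac1{2\pi i}\int_\R e^{-i\tau\lambda}\,\frac{e^{-ik\tau^3/24}-1}\tau\,\big(e^{-\delta|\tau|}-e^{-\Lambda|\tau|}\big)d\tau .
\end{split}
\end{equation}

\section{Integrals over thin energy shells}\label{AppB}

\begin{lem}\label{Lshell}
Let $\Omega$ be regular, and write $\lambda(z)=(\hh(z)-\mu)/\eps$.
\begin{itemize}
\item[(i)] $|\{z\in K:|\hh-\mu|\le E\}|\le C_0E$ for all $E>0$. If $d\geq2$, $C_0$ depends only on $K$. If $d=1$, it also depends on an upper bound for $\|V-\mu\|_{C^{1,1}(\Omega')}$ and a lower bound for $|V-\mu|+|V'|$ on $\Omega$.
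\item[(ii)] For bounded $f=f(x)$,
\[
\limsup_{\eps\to0}\eps^{-1/2}\|f\langle\lambda\rangle^{-1}\|_{L^2(K)}\le C\|f\|_{L^6(\Omega)}.
\]
\item[(iii)] Let $V\in C^{1,1}_{\rm loc}$, and let $a$ be continuous and supported in $K$. Let $\Phi(k,\lambda)$ be measurable, and continuous in $k$ for $\lambda\neq0$. Assume that $\Phi(0,\cdot)=0$ and that $|\Phi|\le C\langle\lambda\rangle^{-3/4}$ for bounded $k$. Then
\[
\lim_{\eps\to0}\eps^{-1}\|a\,\Phi(\kappa,\lambda)\|^2=\int|a|^2\,\|\Phi(\kappa,\cdot)\|_{L^2(\R)}^2\,d\nu_\mu .
\]
\end{itemize}
\end{lem}

\begin{proof}
Polar coordinates in $p$ give $dx\,dp=d\nu_e\,de$. We claim that, for $|e-\mu|\le c$, the $x$-marginal of $\nu_e|_K$ has a density that is bounded in $L^{3/2}(\Omega)$. If $d\ge2$, \eqref{liou} shows that the density is at most $|S^{d-1}|R^{d-2}$. If $d=1$, cover $\Omega$ by boundedly many intervals on each of which $|V-\mu|\geq2c$ or $|V'|\geq 2c$. On each of them $\int_{V<e}(e-V)^{-3/4}dx\le C$.

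The claim and H\"older's inequality give (i) and (ii). In (ii) and (iii), the region $|\hh-\mu|>c$ contributes only $O(\eps^{3/2})$ to the squared norms. For (iii) it remains to find the limit of
\[
\int_{|\eps u|\le c}du\int|a|^2|\Phi(\kappa,u)|^2\,d\nu_{\mu+\eps u}.
\]
The inner integral is at most $C\langle u\rangle^{-3/2}$, so it suffices to treat a fixed $u\ne0$. Write the inner integral as an integral in $x$, using \eqref{liou}.

Where $V\neq\mu$, the integrand converges almost everywhere by continuity in $p$. If $d=1$, the set $\{V=\mu\}\cap\Omega$ is finite. If $d\ge2$, then $\nabla V=0$ almost everywhere on $\{V=\mu\}$. At such points $\kappa(x,\varrho_e\omega)\to0$ as $e\to\mu$, so the integrand tends to zero. The $L^{3/2}$ bound gives uniform integrability, and Vitali's theorem concludes the proof.
\end{proof}

\end{document}
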